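\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\domb}{\overline\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\nn}{\mathbf n}
\newcommand{\cL}{\mathcal L}
\newcommand{\LL}{\mathbb L}
\newcommand{\tr}{\operatorname{tr}}

\title[Mirror reflection in general domains]{On Neumann type problems for non-local equations with mirror reflection in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A jump that would leave a domain can be reflected like a ray of light. Barles, Chasseigne, Georgelin and Jakobsen solved the resulting linear Neumann problem in a half space, and left open whether this model defines a Markov process in a general domain. We prove that it does: in every bounded $C^2$ domain, convex or not, the reflected stochastic equation has a pathwise unique strong solution. This holds for all rotation invariant L\'evy measures, for all nondegenerate symmetric stable processes, and for arbitrary L\'evy measures when there is a nondegenerate Gaussian part. If the billiard flow is continuous, as it is in every analytic domain, we also prove comparison and existence for possibly degenerate Bellman--Isaacs equations, and the convergence of every consistent approximation by jump chains.
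\end{abstract}
\maketitle

\section{Introduction}

A diffusion in a smooth domain can be normally reflected in only one way. By the theorem of Lions and Sznitman \cite{LS} the reflected stochastic equation has a unique solution, and this solution represents the solution of the Neumann problem. For a process with jumps, one must first decide what to do with a jump that would leave the domain.

Barles, Chasseigne, Georgelin and Jakobsen \cite{BCGJ} studied four such rules for linear partial integro-differential equations (PIDEs) in a half space. They single out the mirror rule as the intuitive meaning of a reflection. They also observe that multiple reflections make it hard to handle in other domains, and leave open whether it then corresponds to a Markov process. The present paper constructs this process and develops the viscosity theory of the associated nonlinear equations.

\medskip
\noindent\textsc{PIDE with mirror reflection --}
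Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set with $C^2$ boundary and outward normal $\nn$. Given $x\in\domb$ and $z\ne0$, follow the billiard trajectory of length $|z|$ issued from $x$ in the direction of $z$. We call $(x,z)$ \emph{regular} if this trajectory meets $\bd$ finitely many times, always transversally. In that case $P(x,z)$ is its endpoint. The other pairs are discussed in Section~\ref{sec:ass}. We consider
\begin{equation}\label{E}
\begin{cases}
u+\sup_{a_1}\inf_{a_2}\{-\cL^au-f^a\}=0&\text{in }\Omega,\\
\partial_\nn u=0&\text{on }\bd.
\end{cases}
\end{equation}
Here $a=(a_1,a_2)$ ranges over a product of two arbitrary sets, and $\cL^a=\lim_{\rho\to0}\cL^a_\rho$, where
\begin{align*}
\cL_\rho^a\phi(x)={}&b^a(x)\cdot D\phi(x)+\tfrac12\tr\big(\sigma^a(x)\sigma^a(x)^TD^2\phi(x)\big)\\
&+\int_{|z|>\rho}\big[\phi(P(x,z))-\phi(x)-D\phi(x)\cdot z\,1_{|z|\le1}\big]\,d\mu^a(z).
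\end{align*}
When there is no control, the corresponding stochastic equation is
\begin{equation}\label{S}
\begin{aligned}
X_t={}&x+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+J_t\\
&+\sum_{s\le t}\big[P(X_{s-},\Delta J_s)-X_{s-}-\Delta J_s\big]-\int_0^t\nn(X_s)\,dL_s.
\end{aligned}
\end{equation}
In this equation $W$ is a Brownian motion, $J$ is a pure jump L\'evy process with L\'evy measure $\mu$, and $L$ is continuous and increases only when $X\in\bd$.

\medskip
\noindent\textsc{Main results --}
We work under any one of three conditions, stated precisely in Section~\ref{sec:ass}.
\begin{itemize}
\item[(A)] The small jumps do not concentrate near hyperplanes. No scaling or symmetry is required, and the equation may be degenerate. All rotation invariant measures are included, as are the model examples $g(z)|z|^{-N-\alpha}dz$ of \cite{BCGJ}.
\item[(B)] The small jumps are symmetric $\alpha$-stable, $0<\alpha<2$, with any nondegenerate spectral measure. They may for instance be carried by the coordinate axes.
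\item[(C)] The diffusion is nondegenerate in the normal direction on $\bd$. The L\'evy measure is then arbitrary.
\end{itemize}

In \emph{every} bounded $C^2$ domain we prove that \eqref{S} has a strong solution, that it is pathwise unique, and that it is a strong Markov process (Theorem~\ref{thm:process}).

Suppose moreover that $P$ is continuous. This is true of the billiard in any smooth domain whose boundary has no contact of infinite order with a line, so in all analytic domains and all smooth strongly convex domains. We then prove comparison for semicontinuous sub- and supersolutions of \eqref{E} (Theorem~\ref{thm:comp}). It follows that \eqref{E} has a unique solution, and that every consistent approximation by jump chains converges to it uniformly (Corollary~\ref{cor:wp}). In the linear case the process is Feller and represents this solution.

The half-space proof in \cite{BCGJ} rests on a contraction property of $P(\cdot,z)$, which curvature destroys. A reflection at a small angle $\theta$ can expand distances by a factor $1+c|z|/\theta$. If $\theta\lesssim|z|$ there may be arbitrarily many reflections, and no Lipschitz bound holds. Moreover, the process may undergo infinitely many reflections in a finite time.

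Our argument has three parts. An exact identity controls two rays that are reflected at most once. A Lyapunov function bounds the accumulated expansion, up to a logarithm, and shows that only finitely many jumps fall outside the scope of that identity. Finally, a doubling function spread over many widely separated scales absorbs both the logarithm and these exceptional jumps. No derivative of a multiply reflected ray is ever estimated.

Two questions are not settled here. We do not know whether the results hold for every L\'evy measure without (A), (B) or (C). We also do not prove comparison when $P$ is discontinuous.

\medskip
\noindent\textsc{Related work --}
After \cite{BCGJ}, the closest work is that of Cesbron \cite{Ce}. He obtained the mirror operator with $d\mu=|z|^{-N-\alpha}dz$ as a limit of kinetic equations, and proved well-posedness of its heat equation in $L^2$ for half spaces and balls.

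Other rules are better understood. Projection of the outside jumps is treated in convex domains by Anulova and Liptser \cite{AL}, and for fully nonlinear PIDEs in general domains by Barles, Georgelin and Jakobsen \cite{BGJ}. Maticiuc, R\u a\c scanu and S\l omi\'nski \cite{MRS} allow more general non-expansive maps of $x+z$ onto a convex set. B\'ethencourt and Fournier \cite{BF} construct isotropic stable processes whose jumps are stopped at the boundary of a strongly convex domain. For censoring see \cite{BBC,Gh}, and for random return mechanisms see \cite{DRV,BK}. None of these covers the billiard rule in a curved domain.

Several of our tools have classical origins. The distance function is used as in \cite{LS}. Slowly varying functions of $|x-y|$ appear in uniqueness proofs such as \cite{YW,CDL}. The passage to the limit follows \cite{BS,BCGJ}. Lemma~\ref{lem:ishii} is a form of the nonlocal Jensen--Ishii lemma of \cite{JK,BI}, and the last step of the construction of the process is a piecing together as in \cite{INW}.

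\section{Assumptions and definition of solutions}\label{sec:ass}

Fix $d\in C^2(\R^N)$, positive in $\Omega$ and negative outside $\domb$, which equals the signed distance to $\bd$ on $\{|d|\le d_0\}$. We may assume that $|Dd|\le1$ and $|D^2d|\le K_0$, with $K_0\ge1$. Then $\nn=-Dd$ on $\bd$, and Taylor's formula gives
\begin{equation}\label{ball}
(p-y)\cdot Dd(p)\le\tfrac12K_0|p-y|^2\qquad(p\in\bd,\ y\in\domb).
\end{equation}
Put $K=8K_0$ and $r_0=\min\{d_0/4,1/(8K)\}$. For $x\in\domb$ and $0<|z|\le r_0$ we always write
\[
r=|z|,\qquad\omega=z/r,\qquad\theta=|\omega\cdot Dd(x)|,\qquad\kappa_0(x,z)=\big(d(x)+z\cdot Dd(x)\big)^-.
\]
Such a jump is \emph{glancing} at $x$ if $\theta\le Kr$ and $d(x)\le2Kr^2$. Otherwise it is \emph{simple}.

\begin{lemma}\label{lem:one}
If $z$ is simple at $x$, or if $\theta>Kr/2$, then $(x,z)$ is regular, and the trajectory is reflected at most once. It ends at
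\[
x+z+2\ell\vartheta\,Dd(p),
\]
where $p$ is the point of reflection, $\ell$ is the length travelled after $p$, and $\vartheta=-\omega\cdot Dd(p)$. (If there is no reflection we set $p=x+z$ and $\ell=\vartheta=0$.) Moreover $|\ell\vartheta-\kappa_0|\le K_0r^2$. If $\ell>0$, then
\[
\tfrac34\theta\le\vartheta\le\tfrac54\theta,\qquad d(x)\le2r\theta,
\]
and $\theta>Kr$ when $z$ is simple.
\end{lemma}

\begin{proof}
On $[0,r]$, the derivative of $t\mapsto d(x+t\omega)$ differs from $\omega\cdot Dd(x)$ by at most $K_0r$. If $z$ is simple and $\theta\le Kr$, then $d(x)>2Kr^2$ and the segment $[x,x+z]$ lies in $\Omega$.

If $\theta>Kr/2$, this derivative has constant sign and its modulus lies in $[\frac34\theta,\frac54\theta]$. So the segment crosses $\bd$ at most once, and the bounds on $\vartheta$ and $d(x)$ follow. At distance $t\in(0,r]$ along the reflected ray we have $d\ge t\vartheta-K_0t^2/2>0$, so there is no second reflection. Finally, $\ell\vartheta$ and $\kappa_0$ are both within $K_0r^2/2$ of $d(x+z)^-$.
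\end{proof}

A \emph{mirror rule} is a Borel map $P:\domb\times\R^N\to\domb$ with $P(x,0)=x$ such that:
\begin{itemize}
\item[$(\mathrm H_P^1)$] If $z$ is simple at $x$, then $P(x,z)$ is the billiard endpoint.
\item[$(\mathrm H_P^2)$] If $z$ is glancing at $x$, then $P(x,z)=x+z+\kappa\nu$ with $0\le\kappa\le K_1r^2$ and $|\nu-Dd(x)|\le K_1r$, for a fixed constant $K_1$.
\end{itemize}
Nothing is required for $|z|>r_0$. The following is proved in Appendix~\ref{app:bill}.

\begin{proposition}\label{prop:rules}
\textup{(a)} In every bounded $C^2$ domain there is a mirror rule equal to the billiard endpoint on all regular pairs.

\textup{(b)} If $\bd$ is $C^\infty$ and has no contact of infinite order with a line, the rule in \textup{(a)} can be taken continuous.

\textup{(c)} In every bounded $C^2$ domain there is a continuous mirror rule $\tilde P$.
\end{proposition}

Throughout the paper $P$ is a mirror rule, and we assume:
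\begin{itemize}
\item[$(\mathrm H_c)$] The functions $b^a,\sigma^a,f^a$ are uniformly bounded on $\domb$, the $b^a,\sigma^a$ are uniformly Lipschitz, and the $f^a$ are equicontinuous.
\item[$(\mathrm H_\mu)$] The tail $\bar\mu(r)=\sup_a\mu^a\{|z|>r\}$ satisfies $\int_0^1r\bar\mu(r)\,dr<\infty$, and $\bar\mu(r)\to0$ as $r\to\infty$.
\end{itemize}
Any single L\'evy measure satisfies $(\mathrm H_\mu)$. This hypothesis implies that
\[
m(\rho):=\sup_a\int_{|z|\le\rho}|z|^2\,d\mu^a\longrightarrow0\quad\text{as }\rho\to0.
\]
We also assume that one of the following holds, with $\Lambda\ge1$, $h$ and $\alpha$ independent of $a$.
\begin{itemize}
\item[(A)] There is a nonincreasing $h\ge0$ in $L^1(0,1)$ such that, for all unit vectors $e$ and all $r,t\in(0,1]$,
\[
\mu^a\{r<|z|\le1,\ |z\cdot e|\le t|z|\}\le\Lambda t\,\big[\mu^a\{z\cdot e>r/\Lambda\}+h(r)\big].
\]
\item[(B)] $\sigma^a=0$, and on $\{|z|\le1\}$ we have $d\mu^a=r^{-1-\alpha}dr\,dS^a(\omega)$ with $\alpha\in(0,2)$. The measure $S^a$ is even, has mass at most $\Lambda$, and satisfies $\int|\omega\cdot e|^\alpha dS^a\ge1/\Lambda$ for all unit vectors $e$. If $\alpha\le1$, then $b^a\cdot\nn\le0$ on $\bd$.
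\item[(C)] $|\sigma^a(x)^T\nn(x)|\ge1/\Lambda$ on $\bd$.
\end{itemize}
Constants $C,c>0$ depend only on $\Omega$, $K_1$ and the data in these hypotheses.

\begin{remark}
The band $\{|\omega\cdot e|\le t\}$ of the unit sphere has area at most $C_Nt$. Hence (A) holds for every rotation invariant L\'evy measure $\mu_0$, including $\mu_0=0$. It also holds for $g\mu_0$ with $g$ bounded, provided that $g$ is bounded below near $0$ or that $\int_{|z|\le1}|z|\,d\mu_0<\infty$. In particular it holds for $g(z)|z|^{-N-\alpha}dz$ if $g$ is bounded and, when $\alpha\ge1$, Lipschitz near $0$.
\end{remark}

By Lemma~\ref{lem:one} and $(\mathrm H_P^2)$, every jump with $|z|\le r_0$ satisfies
\begin{equation}\label{exp}
P(x,z)=x+z+\kappa\nu,\qquad\kappa\ge0,\quad|\kappa-2\kappa_0|\le Cr^2,\quad|\nu-Dd(x)|\le Cr,
\end{equation}
with $\kappa=\kappa_0=0$ if $d(x)>r$. Since $|Dd(x)|=1$ when $d(x)\le r$, it follows that
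\begin{equation}\label{dP}
\begin{aligned}
d(P(x,z))&=d(x)+z\cdot Dd(x)+2\kappa_0+O(r^2)\\
&=|d(x)+z\cdot Dd(x)|+O(r^2).
\end{aligned}
\end{equation}

A \emph{test function at} $x$ is a continuous function on $\R^N$ that is $C^2$ near $x$. We write
\[
F_\rho[\phi](x)=\sup_{a_1}\inf_{a_2}\{-\cL^a_\rho\phi(x)-f^a(x)\}.
\]

\begin{definition}\label{def}
(i) A bounded usc function $u$ on $\domb$ is a \emph{subsolution} of \eqref{E} if, whenever $\phi$ is a test function at $x$ and $u-\phi$ attains its maximum over $\domb$ at $x$, either
\[
u(x)+\liminf_{\rho\to0}F_\rho[\phi](x)\le0,
\]
or $x\in\bd$ and $\partial_\nn\phi(x)\le0$.

(ii) A bounded lsc function is a \emph{supersolution} if the same holds with minimum points, $\limsup$, and both inequalities reversed.

(iii) A \emph{solution} is a function with both properties.
\end{definition}

\begin{remark}
At interior points the limit is the usual value of the operator. At a boundary point, the integrand in $\cL_\rho\phi$ equals $-2(z\cdot\nn)^+\partial_\nn\phi+O(|z|^2)$. So for a linear equation with $\int_{|z|\le1}(z\cdot\nn)^+d\mu=\infty$, only the Neumann inequality can hold there. This is the case $c=1$ of \cite{BCGJ}.
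\end{remark}

\begin{lemma}\label{lem:test}
\textup{(a)} Let $\phi$ be $C^1$ near $x_0\in\domb$, with $\partial_\nn\phi(x_0)>0$ if $x_0\in\bd$. Then $\phi(P(x,z))\le\phi(x+z)$ for $(x,z)$ close to $(x_0,0)$.

\textup{(b)} Let $\phi\in C^2(\R^N)$ and $\partial_\nn\phi\ge0$ on $\bd$. Then
\[
\phi(P(x,z))-\phi(x)-D\phi(x)\cdot z\le C_\phi|z|^2\qquad(x\in\domb,\ |z|\le r_0).
\]
Both statements extend to functions of two variables $x,y$, making jumps $z,z'$, if the boundary inequality holds in each variable.
\end{lemma}

\begin{proof}
We use \eqref{exp}, recalling that $\kappa>0$ only if $x$ is within $r$ of $\bd$. In (a), the difference $\phi(P(x,z))-\phi(x+z)$ equals $\kappa D\phi(\xi)\cdot\nu$ with $\xi$ close to $x_0$. Either $\kappa=0$, or $x_0\in\bd$ and $\nu$ is close to $-\nn(x_0)$.

In (b), the left side is $\kappa D\phi(x)\cdot\nu+O(r^2)$. Here $\kappa\le Cr$, and $D\phi(x)\cdot\nu\le C_\phi r$ if $\kappa>0$. With two variables there is one such term for each.
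\end{proof}

\section{Derivation of the boundary value problem}\label{sec:der}

In this section $P$ is continuous. We approximate \eqref{E} by equations in which all motion, including drift and diffusion, consists of reflected jumps. They need no boundary condition:
\begin{equation}\label{Ek}
u_k(x)+\sup_{a_1}\inf_{a_2}\Big\{-\int\big[u_k(P(x,z))-u_k(x)\big]\,d\mu^a_{k,x}(z)-f^a(x)\Big\}=0\quad\text{in }\domb.
\end{equation}
The finite measures $\mu^a_{k,x}$ are \emph{consistent} if, for each bounded test function $\psi$ at $0$, the integral $\int[\psi-\psi(0)]\,d\mu^a_{k,x}$ converges uniformly in $(a,x)$ to
\begin{align*}
\mathcal A^a_x\psi={}&b^a(x)\cdot D\psi(0)+\tfrac12\tr\big(\sigma^a(x)\sigma^a(x)^TD^2\psi(0)\big)\\
&+\int\big[\psi(z)-\psi(0)-D\psi(0)\cdot z\,1_{|z|\le1}\big]\,d\mu^a.
\end{align*}
They need not satisfy (A), (B) or (C).

\begin{lemma}\label{lem:scheme}
There is a consistent family for which \eqref{Ek} has a solution $u_k\in C(\domb)$ for every $k$.
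\end{lemma}

\begin{proof}
Let $\tau=k^{-3}$ and $b^a_k=b^a-\int_{1/k<|z|\le1}z\,d\mu^a$, so that $|b_k^a|\le Ck$. With $\sigma^a_i$ the columns of $\sigma^a$, put
\[
\mu^a_{k,x}=1_{|z|>1/k}\,\mu^a+\frac1\tau\delta_{\tau b^a_k(x)}+\frac1{2\tau^2}\sum_i\big(\delta_{\tau\sigma_i^a(x)}+\delta_{-\tau\sigma_i^a(x)}\big).
\]
Consistency follows from Taylor's formula. Let $M_k$ bound the masses. Adding $M_ku_k$ to both sides of \eqref{Ek} turns it into a fixed point equation for a contraction of $C(\domb)$, with ratio $M_k/(1+M_k)$.
\end{proof}

\begin{theorem}\label{thm:limit}
Let $u_k\in C(\domb)$ solve \eqref{Ek} for a consistent family. Then
\[
\overline u(x)=\limsup_{k\to\infty,\,y\to x}u_k(y)\quad\text{and}\quad\underline u(x)=\liminf_{k\to\infty,\,y\to x}u_k(y)
\]
are a subsolution and a supersolution of \eqref{E}.
\end{theorem}

\begin{proof}
Evaluating \eqref{Ek} at the extrema of $u_k$ gives $|u_k|\le\sup_a\|f^a\|_\infty$. We treat $\overline u$; the argument for $\underline u$ is symmetric.

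Let $\overline u-\phi$ attain its maximum at $x$, with $\partial_\nn\phi(x)>0$ if $x\in\bd$. Adding $\eta|\cdot-x|^4$ to $\phi$ changes $F_\rho[\phi](x)$ by $O(\eta)$ uniformly in $\rho$, so we may assume that the maximum is strict. Along a subsequence, $u_k-\phi$ then attains its maximum at points $x_k\to x$ with $u_k(x_k)\to\overline u(x)$.

Fix a small $\rho$ and a continuous $\chi$ with $1_{B_{\rho/2}}\le\chi\le1_{B_\rho}$. Set
\[
\psi_y(z)=\chi(z)\phi(y+z)+(1-\chi(z))\phi(P(y,z)).
\]
By Lemma~\ref{lem:test}(a), for large $k$ and all $z$,
\[
u_k(P(x_k,z))-u_k(x_k)\le\phi(P(x_k,z))-\phi(x_k)\le\psi_{x_k}(z)-\psi_{x_k}(0).
\]
Now $\psi_{x_k}\to\psi_x$ boundedly, locally uniformly, and in $C^2(B_{\rho/2})$. Apply consistency to $|z|^2\wedge1$, to $z_i\chi(z)$, and to cutoffs of $\{|z|>R\}$. This shows that, as $k\to\infty$, the truncated first and second moments of $\mu^a_{k,x_k}$ stay bounded and the tails are small, uniformly in $a$. Therefore
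\[
\int[\psi_{x_k}-\psi_{x_k}(0)]\,d\mu^a_{k,x_k}\longrightarrow\mathcal A^a_x\psi_x\quad\text{uniformly in }a.
\]
Since $\psi_x(z)\le\phi(x+z)$ for $|z|\le\rho$, we have $\mathcal A^a_x\psi_x\le\cL^a_\rho\phi(x)+C_\phi m(\rho)$. Thus \eqref{Ek} yields $\overline u(x)+F_\rho[\phi](x)\le C_\phi m(\rho)$, and we let $\rho\to0$.
\end{proof}

\section{Construction of a doubling function}\label{sec:doubling}

Consider two particles driven by the same noise. For a function $\Psi(x,y)$ put
\begin{gather*}
\Delta_z\Psi=\Psi(P(x,z),P(y,z))-\Psi(x,y)-(D_x\Psi+D_y\Psi)\cdot z\,1_{|z|\le1},\\
\LL^a_\rho\Psi=\binom{b^a(x)}{b^a(y)}\cdot D\Psi+\frac12\tr(\Sigma\Sigma^TD^2\Psi)+\int_{|z|>\rho}\Delta_z\Psi\,d\mu^a,\qquad\Sigma=\binom{\sigma^a(x)}{\sigma^a(y)}.
\end{gather*}
Both uniqueness theorems come from the next result.

\begin{proposition}\label{prop:Psi}
Let $P$ be continuous. For every $n\ge2$ there are $\Psi_n\in C^2(\R^{2N})$ and $\rho_n>0$ such that the following hold on $\domb\times\domb$, with $C$ independent of $n$.
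\begin{itemize}
\item[(i)] $\Psi_n\ge-C/n$ and $\Psi_n(x,x)\le C/n$. If $|x-y|\ge1/n$, then $\Psi_n(x,y)\ge1-C/n$.
\item[(ii)] $\nn(x)\cdot D_x\Psi_n>0$ if $x\in\bd$, and $\nn(y)\cdot D_y\Psi_n>0$ if $y\in\bd$.
\item[(iii)] $\LL^a_\rho\Psi_n\le C/n$ for all $a$ and all $0<\rho\le\rho_n$.
\end{itemize}
\end{proposition}

The proof uses three lemmas. In the first, subscripts indicate the starting point of a ray, and terms with $\ell=0$ are read as $0$.

\begin{lemma}\label{lem:two}
Let $z$ be simple at both $x$ and $y$, and let $\delta=|x-y|$. Then
\[
|P(x,z)-P(y,z)|^2-\delta^2\le
\begin{cases}
C\delta^2(\ell_x/\theta_x+\ell_y/\theta_y)&\text{always},\\
C\delta^2(\ell_x\theta_x+\ell_y\theta_y)&\text{if }r\le\delta.
\end{cases}
\]
\end{lemma}

We therefore assign to each jump the cost
\[
Q(x,z)=\begin{cases}
1&\text{if $z$ is glancing at $x$},\\
\dfrac{\ell}{\theta\log(1/r)}&\text{if $z$ is simple at $x$ and $\ell>0$},\\
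0&\text{otherwise}.
\end{cases}
\]
The next lemma is the only place where (A), (B) or (C) is needed. It holds for every mirror rule, continuous or not.

\begin{lemma}\label{lem:V}
For every $\eps\in(0,r_0)$ there are $V\in C^2(\R^N)$ and $\rho_\eps>0$ such that $|V|\le C$ on $\domb$, $\partial_\nn V\le0$ on $\bd$, and
\[
\cL^a_\rho V(x)\ge\int_{|z|>\eps}Q(x,z)\,d\mu^a(z)-C
\]
for all $a$, all $x\in\domb$ and all $0<\rho\le\rho_\eps$. The constant $C$ does not depend on $\eps$.
\end{lemma}

\begin{lemma}\label{lem:H}
Let $n\ge2$, and let $\varpi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\varpi(0+)=0$. There is a smooth increasing concave function $H:[0,\infty)\to[0,n]$ such that $H(0)=0$, $H(n^{-2})\ge n-1$, and
\[
H(\varpi(s))-H(s)\le2,\qquad sH'(s)\le1,\qquad sH'(s)\le\frac{10}{\log(1/s)}\quad\text{if }0<s<1.
\]
\end{lemma}

Lemmas~\ref{lem:two} and \ref{lem:H} are proved at the end of this section, and Lemma~\ref{lem:V} in Appendix~\ref{app:V}.

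\begin{proof}[Proof of Proposition~\ref{prop:Psi}]
Choose $R\ge1$ with $\bar\mu(R)\le1/n$. By uniform continuity there is $\varpi$ as in Lemma~\ref{lem:H} such that
\[
|P(x,z)-P(y,z)|^2\le\varpi(|x-y|^2)\quad\text{for }|z|\le R.
\]
Take the corresponding $H$. Put $s=|x-y|^2$ and $\Phi(x,y)=H(s)$, and note that $D_x\Phi+D_y\Phi=0$. No constant below depends on $n$.

\smallskip
\noindent\textbf{Step 1 --} \textit{The effect of a jump on $\Phi$.}
We have $\Delta_z\Phi\le2$ for $|z|\le R$, and $\Delta_z\Phi\le n$ for all $z$. Hence
\begin{equation}\label{large}
\int_{|z|>r_0}\Delta_z\Phi\,d\mu^a\le2\bar\mu(r_0)+1.
\end{equation}
For $|z|\le r_0$ we claim that
\begin{equation}\label{jumpPhi}
\Delta_z\Phi\le C\big(r^2+\kappa_0(x,z)+\kappa_0(y,z)+Q(x,z)+Q(y,z)\big).
\end{equation}
If $z$ is glancing at $x$ or at $y$, this follows from $\Delta_z\Phi\le2$. Otherwise concavity gives
\[
\Delta_z\Phi\le H'(s)\big(|P(x,z)-P(y,z)|^2-s\big),
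\]
and Lemma~\ref{lem:two} applies. If $r\le|x-y|$, we use its second bound with $sH'\le1$ and $\ell\theta\le C(\kappa_0+r^2)$. If $r>|x-y|$, we use its first bound with $sH'(s)\le5/\log(1/r)$. This proves \eqref{jumpPhi}.

\smallskip
\noindent\textbf{Step 2 --} \textit{Adding the distance function.}
Let $\Phi_1=\Phi-C_1(d(x)+d(y))$. For $x\in\bd$, \eqref{ball} gives $\nn(x)\cdot D_x\Phi\ge-K_0sH'(s)\ge-K_0$, and similarly in $y$. So $\Phi_1$ satisfies (ii) if $C_1>K_0$. By \eqref{dP} and \eqref{jumpPhi}, we can fix $C_1$ and $C_2$, independent of $n$, such that also
\[
\Delta_z\Phi_1\le Cr^2+C_2\big(Q(x,z)+Q(y,z)\big)\quad\text{for }|z|\le r_0.
\]
By Lemma~\ref{lem:test}(a) and compactness, there is $\eps=\eps(n)\in(0,r_0)$ such that
\[
\Phi_1(P(x,z),P(y,z))\le\Phi_1(x+z,y+z)\quad\text{for }|z|\le\eps.
\]
As $\Phi(x+z,y+z)=\Phi(x,y)$, this gives $\Delta_z\Phi_1\le C_1K_0r^2$ for such $z$.

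Since $H''\le0$ and $b^a,\sigma^a$ are Lipschitz, the local part of $\LL^a_\rho\Phi$ is at most $CsH'(s)\le C$. Together with \eqref{large}, we obtain for $\rho\le r_0$
\[
\LL^a_\rho\Phi_1\le C+C_2\int_{|z|>\eps}\big(Q(x,z)+Q(y,z)\big)\,d\mu^a.
\]

\smallskip
\noindent\textbf{Step 3 --} \textit{Adding the Lyapunov function.}
Take $V$ from Lemma~\ref{lem:V} for this $\eps$, and set
\[
\Psi_n=\frac1n\big[\Phi_1-C_2V(x)-C_2V(y)\big].
\]
Then (ii) and (iii) hold, and (i) follows from $|\Psi_n-\Phi/n|\le C/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $\omega_x=\omega+2\vartheta_xDd(p_x)$ be the outgoing unit direction. Then $x+z=p_x+\ell_x\omega$ and $P(x,z)=p_x+\ell_x\omega_x$, and likewise for $y$. With $q=p_x-p_y$, we have
\[
x-y=q+(\ell_x-\ell_y)\omega,\qquad P(x,z)-P(y,z)=q+\ell_x\omega_x-\ell_y\omega_y.
\]
Expanding both squares gives the identity
\begin{align*}
|P(x,z)-P(y,z)|^2-\delta^2={}&4\ell_x\vartheta_x\,q\cdot Dd(p_x)-4\ell_y\vartheta_y\,q\cdot Dd(p_y)\\
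&+\ell_x\ell_y|\omega_x-\omega_y|^2.
\end{align*}
The first two terms are estimated by \eqref{ball}. If the last one is not zero, both rays are reflected. In that case $|\omega_x-\omega_y|\le4K_0|q|$ and $\ell_y\le r\le\theta_x$. Hence
\begin{equation}\label{excess}
|P(x,z)-P(y,z)|^2-\delta^2\le C(\ell_x\theta_x+\ell_y\theta_y)|q|^2.
\end{equation}
Since $|q|\le\delta+|\ell_x-\ell_y|\le\delta+r$, the second bound follows.

For the first, assume $\ell_x>0$ and let $\varphi(t)=d(x+t\omega)$. Then $\varphi'\le-\frac34\theta_x$ on $[0,r]$, and $\varphi(r-\ell_x)=0$. The point $x+(r-\ell_y)\omega$ is at distance $\delta$ from $p_y\in\domb$, so $\varphi(r-\ell_y)\ge-\delta$. If $\ell_y>\ell_x$, then $p_y\in\bd$, so also $\varphi(r-\ell_y)\le\delta$. In both cases $|\ell_x-\ell_y|\le\frac43\delta/\theta_x$, and thus $|q|\le3\delta/\theta_x$. By symmetry, $|q|\le3\delta/\theta_y$ if $\ell_y>0$. We insert these bounds in \eqref{excess}.
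\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Let $s_1=n^{-3}$. Choose $s_2,\dots,s_n>0$ successively so that $s_{j+1}\le s_j^2$ and $\varpi(ns_{j+1})\le s_j^2/n$. Put $\lambda_j=\log(1/s_j)$, so that $\lambda_1\ge2$ and $\lambda_{j+1}\ge2\lambda_j$. Define
\[
H=\sum_{j=1}^nH_j,\qquad H_j(s)=1-\frac1{\lambda_j}\log\frac{s+s_j}{s+s_j^2}.
\]
Each $H_j$ is concave and increases from $0$ to $1$. Moreover
\[
1-\frac{s_j}s\le H_j(s)\le\frac s{s_j^2},\qquad sH_j'(s)\le\frac1{\lambda_j}\min\Big\{1,\frac s{s_j^2}\Big\}.
\]
This gives $H(n^{-2})\ge n-1$ and $sH'\le1$. If $s<1$, the indices with $s_j\le s^{1/4}$ contribute at most $8/\log(1/s)$ to $sH'(s)$. The others contribute at most $\sqrt s\le2/\log(1/s)$.

Finally, given $s$, let $i$ be the largest index with $s<ns_i$, or $i=0$ if there is none. For $j>i$ we have $H_j(s)\ge1-1/n$. For $j<i$ we have $\varpi(s)\le\varpi(ns_{j+1})\le s_j^2/n$, so $H_j(\varpi(s))\le1/n$. Thus $H_j(\varpi(s))-H_j(s)$ is at most $1/n$ for $j\ne i$, and at most $1$ for $j=i$.
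\end{proof}

\section{Comparison and well-posedness}\label{sec:comp}

\begin{theorem}\label{thm:comp}
Assume $(\mathrm H_c)$, $(\mathrm H_\mu)$ and one of \textup{(A), (B), (C)}, and let $P$ be a continuous mirror rule. If $u$ is a subsolution and $v$ a supersolution of \eqref{E}, then $u\le v$ on $\domb$.
\end{theorem}

Applied to the limits in Theorem~\ref{thm:limit}, this gives $\overline u=\underline u$. In view of Lemma~\ref{lem:scheme}, we obtain:

\begin{corollary}\label{cor:wp}
Under the same assumptions, \eqref{E} has a unique solution $u\in C(\domb)$. For every consistent family, continuous solutions of \eqref{Ek} converge to $u$ uniformly on $\domb$.
\end{corollary}

To handle the second order terms we use the following lemma, in which jets are taken relative to $\domb$.

\begin{lemma}\label{lem:ishii}
Let $u$ and $-v$ be bounded and usc on $\domb$, let $\Psi\in C^2(\R^{2N})$, and let $(\bar x,\bar y)$ maximize $u(x)-v(y)-\Psi(x,y)$. For each $\eta>0$ there are points $(x_k,y_k)\to(\bar x,\bar y)$ and jets $(p_k,X_k)\in J^{2,+}u(x_k)$, $(q_k,Y_k)\in J^{2,-}v(y_k)$ such that
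\begin{gather*}
u(x_k)-v(y_k)\to u(\bar x)-v(\bar y),\qquad(p_k,-q_k)\to D\Psi(\bar x,\bar y),\\
\operatorname{diag}(X_k,-Y_k)\le D^2\Psi(\bar x,\bar y)+\eta I.
\end{gather*}
Moreover, for some $C_\eta$ independent of $k$ and all $x,y\in\domb$,
\begin{equation}\label{parab}
\begin{aligned}
u(x)&\le u(x_k)+p_k\cdot(x-x_k)+C_\eta|x-x_k|^2,\\
v(y)&\ge v(y_k)+q_k\cdot(y-y_k)-C_\eta|y-y_k|^2.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Suppose that $M=\max(u-v)>0$. Let $\Psi=(1+\sup u-\inf v)\Psi_n$. In this proof, constants may depend on this factor.

\smallskip
\noindent\textbf{Step 1 --} \textit{Locating the maximum.}
Let $M_n$ be the maximum of $u(x)-v(y)-\Psi(x,y)$, attained at $(\bar x,\bar y)$. By Proposition~\ref{prop:Psi}(i), $M_n\ge M-C/n$, while the function is at most $-1+C/n$ where $|x-y|\ge1/n$. So for large $n$,
\begin{equation}\label{loc}
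|\bar x-\bar y|<1/n,\qquad u(\bar x)-v(\bar y)\ge M-C/n.
\end{equation}
Define the continuous functions
\[
\tilde u(x)=M_n+\min_{y\in\domb}\{v(y)+\Psi(x,y)\},\qquad\tilde v(y)=\max_{x\in\domb}\{\tilde u(x)-\Psi(x,y)\}-M_n.
\]
On $\domb$ they satisfy
\begin{equation}\label{tilde}
u\le\tilde u,\qquad\tilde v\le v,\qquad\tilde u(x)-\tilde v(y)\le M_n+\Psi(x,y).
\end{equation}

\smallskip
\noindent\textbf{Step 2 --} \textit{Building test functions.}
Fix $\eta>0$ and apply Lemma~\ref{lem:ishii}. Let $\Gamma_k$ be the right side of the first line of \eqref{parab}. Let $\pi_k$ be the quadratic polynomial with value $u(x_k)$, gradient $p_k$ and Hessian $X_k+I/k$ at $x_k$. After increasing $C_\eta$, we have $\pi_k\le\Gamma_k$.

On the intersection of $\domb$ with a small ball around $x_k$ we have $u\le\pi_k\le\tilde u+1/k$. Take a cutoff $\chi_k$ supported in this ball and equal to $1$ near $x_k$. Then
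\[
\phi_k=\chi_k\pi_k+(1-\chi_k)\min\{\Gamma_k,\tilde u\}
\]
is a test function at $x_k$. It satisfies $\phi_k(x_k)=u(x_k)$ and $u\le\phi_k\le\min\{\Gamma_k,\tilde u+1/k\}$ on $\domb$. We build a function $\hat\phi_k$ touching $v$ from below at $y_k$ in the same way.

Let $k$ be large. By Proposition~\ref{prop:Psi}(ii), $p_k\cdot\nn(x_k)>0$ if $x_k\in\bd$, and $q_k\cdot\nn(y_k)<0$ if $y_k\in\bd$. Hence the inequalities involving $F_\rho$ in Definition~\ref{def} hold at both points.

\smallskip
\noindent\textbf{Step 3 --} \textit{The viscosity inequalities.}
Fix a small $\rho\le\rho_n$, and let $k$ be large and $|z|\le\rho$. In \eqref{exp} at $x_k$, we have $\kappa=0$ if $\bar x\in\Omega$, and $p_k\cdot\nu<0$ if $\bar x\in\bd$. So $\phi_k\le\Gamma_k$ gives
\[
\phi_k(P(x_k,z))-\phi_k(x_k)-p_k\cdot z\le C'_\eta|z|^2.
\]
For $|z|>\rho$ we use $\phi_k\le\tilde u+1/k$. It follows that $\cL^a_{\rho'}\phi_k(x_k)\le U^a_k$ for all $\rho'<\rho$, where
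\begin{align*}
U^a_k={}&b^a(x_k)\cdot p_k+\tfrac12\tr\big(\sigma^a(x_k)\sigma^a(x_k)^TX_k\big)+C'_\eta m(\rho)+\frac{C+\bar\mu(\rho)}k\\
&+\int_{|z|>\rho}\big[\tilde u(P(x_k,z))-u(x_k)-p_k\cdot z\,1_{|z|\le1}\big]\,d\mu^a.
\end{align*}
Likewise $\cL^a_{\rho'}\hat\phi_k(y_k)\ge\hat U^a_k$. Here $\hat U^a_k$ is formed with $v,\tilde v,y_k,q_k,Y_k$, and the two error terms are subtracted. Letting $\rho'\to0$ in Definition~\ref{def}, we obtain
\[
u(x_k)-v(y_k)\le\sup_a\big\{U^a_k-\hat U^a_k+f^a(x_k)-f^a(y_k)\big\}.
\]
We now use \eqref{tilde}, the matrix inequality of Lemma~\ref{lem:ishii}, and $u(x_k)-v(y_k)\to M_n+\Psi(\bar x,\bar y)$. By $(\mathrm H_\mu)$ and the continuity of $P$, they give, uniformly in $a$ as $k\to\infty$,
\[
U^a_k-\hat U^a_k\le\LL^a_\rho\Psi(\bar x,\bar y)+C\eta+2C'_\eta m(\rho)+o(1).
\]
The first term is at most $C/n$ by Proposition~\ref{prop:Psi}(iii). Send $k\to\infty$, then $\rho\to0$, then $\eta\to0$. The result is
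\[
u(\bar x)-v(\bar y)\le C/n+\sup_a|f^a(\bar x)-f^a(\bar y)|,
\]
which contradicts \eqref{loc} for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ishii}]
We follow \cite[Appendix]{CIL}. Write $\xi=(x-\bar x,y-\bar y)$ and $A=D^2\Psi(\bar x,\bar y)$. Put
\[
w(\xi)=u(x)-v(y)-u(\bar x)+v(\bar y)-D\Psi(\bar x,\bar y)\cdot\xi,
\]
with $w=-\infty$ if $(x,y)\notin\domb\times\domb$. Then $w$ is bounded above, and $w\le\frac12(A+\frac\eta3I)\xi\cdot\xi$ near $0$. For a large fixed $\lambda$, the sup-convolution
\[
w^\lambda(\xi)=\sup_\zeta\{w(\zeta)-\tfrac\lambda2|\xi-\zeta|^2\}
\]
is at most $\frac12(A+\frac{2\eta}3I)\xi\cdot\xi$ on a ball $B$ centred at $0$, with equality at $0$. It is semiconvex, and it is the sum of a function of $x$ and a function of $y$.

Jensen's lemma and Alexandrov's theorem provide $\xi_k\to0$ and $l_k\to0$ with the following properties: $w^\lambda$ is twice differentiable at $\xi_k$, and $\xi_k$ maximizes $w^\lambda-\frac12(A+\eta I)\xi\cdot\xi-l_k\cdot\xi$ over $B$. In particular $Dw^\lambda(\xi_k)\to0$, and the block diagonal matrix $D^2w^\lambda(\xi_k)$ is at most $A+\eta I$.

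The supremum defining $w^\lambda(\xi_k)$ is attained at $\zeta_k=\xi_k+Dw^\lambda(\xi_k)/\lambda$. So $\zeta_k\to0$, $w(\zeta_k)\to0$, and
\[
w(\zeta_k+\xi)-w(\zeta_k)\le w^\lambda(\xi_k+\xi)-w^\lambda(\xi_k)\quad\text{for all }\xi.
\]
This yields the jets at $(x_k,y_k)=(\bar x,\bar y)+\zeta_k$. It also yields \eqref{parab} on balls of a fixed radius. Outside these balls, \eqref{parab} holds because $u$ and $v$ are bounded.
\end{proof}

\begin{remark}[The limit as $\alpha\to2^-$]
Let $u_\alpha$ solve the linear problem with $b=0$, $\sigma=0$ and $d\mu_\alpha=(2-\alpha)|z|^{-N-\alpha}dz$. By Corollary~\ref{cor:wp}, we can choose $\rho_\alpha$ with $\rho_\alpha^{2-\alpha}\le2-\alpha$ such that the solution of \eqref{Ek} for $1_{|z|>\rho_\alpha}\mu_\alpha$ is within $2-\alpha$ of $u_\alpha$. As $\alpha\to2$, these finite measures are consistent with the operator $\frac{|S^{N-1}|}{2N}\Delta$. By the same corollary, $u_\alpha$ converges uniformly to the solution of the classical Neumann problem for this operator.
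\end{remark}

\section{The reflected process}\label{sec:process}

In this section there is no control. Let $W$ be a Brownian motion and $J$ an independent L\'evy process, both relative to a filtration satisfying the usual conditions. The process $J$ is the sum of its jumps, those with $|z|\le1$ being compensated, and its L\'evy measure is $\mu$.

A \emph{solution} of \eqref{S} is an adapted pair $(X,L)$ satisfying \eqref{S}, the sum being absolutely convergent. Here $X$ is c\`adl\`ag with values in $\domb$, and $L$ is continuous and nondecreasing, with $L_0=0$ and $dL$ carried by $\{s:X_s\in\bd\}$.

Let $J^\rho$ be $J$ with the compensated jumps of size at most $\rho$ removed, so that $J^0=J$. We write $(\mathrm S_\rho)$ for \eqref{S} driven by $J^\rho$. For bounded Lipschitz coefficients, the normally reflected diffusion equation in a bounded $C^2$ domain has a unique strong solution \cite{LS,Sa}. Applying this between consecutive jumps gives a unique strong solution $X^\rho$ of $(\mathrm S_\rho)$ for every $\rho>0$.

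\begin{theorem}\label{thm:process}
Assume $(\mathrm H_c)$ and one of \textup{(A), (B), (C)}, and let $P$ be any mirror rule in a bounded $C^2$ domain.

\textup{(a)} For every $x\in\domb$, equation \eqref{S} has a strong solution, and pathwise uniqueness holds. The solutions form a strong Markov process. The expected number of glancing jumps up to time $T$ is at most $C(1+T)$.

\textup{(b)} If $P$ is continuous, then the process is Feller, and $X^\rho\to X$ in probability, locally uniformly in time. Moreover $u(x)=\E_x\int_0^\infty e^{-t}f(X_t)\,dt$ is the solution of \eqref{E}.
\end{theorem}

\begin{proof}
\textbf{Step 1 --} \textit{A priori estimates.}
Let $X$ solve $(\mathrm S_{\rho'})$, where $0\le\rho'\le\rho\le r_0$ and $\rho>0$. Let $\phi\in C^2(\R^N)$ satisfy $\partial_\nn\phi\ge0$ on $\bd$. It\^o's formula expresses $\phi(X_t)-\phi(X_0)$ as the usual drift and diffusion terms, plus
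\[
\int_0^tD\phi(X_{s-})\cdot dJ^{\rho'}_s+\sum_{s\le t}\big[\phi(X_s)-\phi(X_{s-})-D\phi(X_{s-})\cdot\Delta J^{\rho'}_s\big]-\int_0^t\partial_\nn\phi(X_s)\,dL_s.
\]
In the sum, we bound the terms with $|\Delta J_s|\le\rho$ by Lemma~\ref{lem:test}(b). After compensation we find that
\begin{equation}\label{super}
\phi(X_t)-\int_0^t\big[\cL_\rho\phi(X_s)+C_\phi m(\rho)\big]\,ds\quad\text{is a supermartingale.}
\end{equation}
The same holds with $\LL_\rho$ for a function of two solutions $X,Y$ of $(\mathrm S_{\rho'})$ and $(\mathrm S_{\rho''})$, if $\rho',\rho''\le\rho$.

Take $\rho'=0$, $\phi=-V$ from Lemma~\ref{lem:V}, and $\rho\le\rho_\eps$ so small that $C_\phi m(\rho)\le1$. Letting $\eps\to0$ afterwards, we get
\begin{equation}\label{count}
\E\,\#\{s\le T:\Delta J_s\text{ is glancing at }X_{s-}\}\le\E\int_0^T\!\!\int Q(X_s,z)\,d\mu\,ds\le C(1+T).
\end{equation}

If $P$ is continuous, take instead the function $\Psi_n$, and stop when $|X-Y|$ first exceeds $1/n$. By Proposition~\ref{prop:Psi}, for all $\rho',\rho''\ge0$ below a threshold depending on $n$,
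\begin{equation}\label{stab}
\mathbb P\Big(\sup_{t\le T}|X_t-Y_t|>\frac1n\Big)\le\E\,\Psi_n(X_0,Y_0)+\frac{C(1+T)}n.
\end{equation}
Both \eqref{count} and \eqref{stab} remain valid for solutions defined only up to a stopping time.

\smallskip
\noindent\textbf{Step 2 --} \textit{Continuous rules.}
Since $\Psi_n$ is continuous and $\Psi_n(x,x)\le C/n$, estimate \eqref{stab} gives pathwise uniqueness, and continuity in probability with respect to the initial point. It also shows that $X^\rho$ is Cauchy in probability, uniformly on $[0,T]$, for any initial value, possibly random. We must check that the limit $X$ solves \eqref{S}.

Along a subsequence, $X^\rho$, $J^\rho$ and $\int\sigma(X^\rho)\,dW$ converge uniformly on $[0,T]$ almost surely. Therefore the reflection term $Z^\rho$, that is, the second line of \eqref{S}, converges uniformly to an adapted process $Z$. By continuity of $P$,
\begin{equation}\label{jumpsZ}
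\Delta Z_s=P(X_{s-},\Delta J_s)-X_{s-}-\Delta J_s.
\end{equation}
Put
\[
A^\rho_t=L^\rho_t+\sum_{s\le t,\ \rho<|\Delta J_s|\le r_0}2\kappa_0(X^\rho_{s-},\Delta J_s).
\]
It\^o's formula for $d(X^\rho)$ and \eqref{dP} give $\E A^\rho_T\le C(1+T)$. By \eqref{exp}, we have the inequality of measures on $[0,T]$
\[
\big|dZ^\rho-Dd(X^\rho_{s-})\,dA^\rho\big|\le C\sum_{s\le T}|\Delta J_s|^2\delta_s.
\]
The right side is a finite measure carried by the countable set $\mathcal J$ of jump times of $J$.

By Fatou's lemma, for almost every path there is a further subsequence along which $dA^\rho$ converges weakly to a finite measure $dA$. So $Z$ has finite variation. The function $s\mapsto Dd(X_{s-})$ is the uniform limit of $Dd(X^\rho_{s-})$, and it is continuous outside $\mathcal J$. Hence $dZ=Dd(X_s)\,dA$ outside $\mathcal J$.

If $s\notin\mathcal J$ and $X_s\in\Omega$, then $A^\rho$ is constant on a fixed neighbourhood of $s$ for small $\rho$. Thus $dL=1_{\mathcal J^c}\,dA$ is carried by $\{X\in\bd\}$, and it has no atoms by \eqref{jumpsZ}. The continuous part of $Z$ is $-\int\nn(X)\,dL$. Its total variation is $L$, which is therefore adapted. Together with \eqref{jumpsZ}, this proves \eqref{S}.

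\smallskip
\noindent\textbf{Step 3 --} \textit{General rules.}
Let $\tilde P$ be the continuous rule of Proposition~\ref{prop:rules}(c). It agrees with $P$ except on jumps that are glancing or longer than $r_0$. Call these jumps exceptional. By \eqref{count}, any solution for $P$ or $\tilde P$ makes finitely many of them in finite time.

For existence, run the solution for $\tilde P$ until its first exceptional jump, perform that jump with $P$, and restart. This defines a solution for $P$ up to the $j$-th exceptional time $\tau_j$, for every $j$. Estimate \eqref{count} up to $\tau_j$ gives $j\,\mathbb P(\tau_j\le T)\le C(1+T)$, so $\tau_j\to\infty$.

For uniqueness, let $X,Y$ be solutions with $X_0=Y_0$, and let $\tau$ be the first exceptional time of either. If the jump at $\tau$ is performed with $\tilde P$, both solve the equation for $\tilde P$ on $[0,\tau]$. By \eqref{stab}, $X=Y$ on $[0,\tau)$, and then $X_\tau=P(X_{\tau-},\Delta J_\tau)=Y_\tau$. Finitely many repetitions give $X=Y$ on $[0,T]$.

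The solution so constructed has a version which is a measurable function of $(x,W,J)$. After a finite stopping time it solves \eqref{S} with the shifted noise, which is independent of the past. Pathwise uniqueness then gives the strong Markov property, and (a) is proved.

\smallskip
\noindent\textbf{Step 4 --} \textit{The representation formula.}
Let $P$ be continuous. By Step 2 the process is Feller, so $u$ is continuous. Let $\phi\ge u$ be a test function at $x$ with $\phi(x)=u(x)$, and with $\partial_\nn\phi(x)>0$ if $x\in\bd$. For small $\rho$, the proof of \eqref{super} applies up to the exit time $\tau$ from a small ball around $x$. With the Markov property, it gives
\[
0\le\E_x\int_0^{t\wedge\tau}e^{-s}\big[(f-\phi+\cL_\rho\phi)(X_s)+C_\phi m(\rho)\big]\,ds.
\]
Divide by $t$, and let $t\to0$ and then $\rho\to0$. This shows that $u$ is a subsolution. The supersolution property is symmetric.
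\end{proof}

\begin{remark}
Let $\Omega$ be any bounded $C^\infty$ domain, let $J$ be isotropic $\alpha$-stable, and let $b=0$ and $\sigma=0$. Then the values of $P$ on non-regular pairs are almost surely never used.

Indeed, \eqref{super} and \eqref{gainB} below give $\E\int_0^Td(X_s)^{\beta-\alpha}ds<\infty$. So for a.e.\ $s$, almost surely $X_{s-}=X_s\in\Omega$. On this event $X_s=X_q+J_s-J_q$ for some rational $q<s$, and hence $X_s$ has a density. Non-regular pairs form a Lebesgue null set \cite[Chapter 6]{CFS}, so the expected number of non-regular jumps is zero.
\end{remark}

\appendix
\section{The Lyapunov function}\label{app:V}

We prove Lemma~\ref{lem:V}. All estimates are uniform in $a$, which we omit, and we write $d$ for $d(x)$. By Lemma~\ref{lem:one},
\begin{equation}\label{Qb}
Q\le1,\qquad Q=0\ \text{ if }d>r,\qquad Q\le\frac{2r^2}{d\log(1/r)}\ \text{ if }d>2Kr^2.
\end{equation}
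Let $r_j=2^{-j}r_0$ and $E_j=\{r_j<|z|\le2r_j\}$ for $j\ge1$. In each case, $V$ is a large multiple, independent of $\eps$, of the function we consider.

\begin{proof}[Proof under \textup{(A)}]
We use the function $d$ itself, with $\rho_\eps=\eps/(4\Lambda)$. By \eqref{dP},
\[
\cL_\rho d\ge2G-C,\qquad\text{where }G=\int_{\rho<|z|\le r_0}\kappa_0(x,z)\,d\mu.
\]
It suffices to show that $\int_{|z|>\eps}Q\,d\mu\le C(1+G)$. We may assume that $d\le r_0$. Then $e=-Dd(x)$ is a unit vector and $\kappa_0=(z\cdot e-d)^+$.

Let $\theta_0=1/(8\Lambda)$. If $Kr>\theta_0$, then $Q\le1\le Cr^2$. If $\theta>\theta_0\ge Kr$, then $Q\le C\ell\vartheta\le C(\kappa_0+r^2)$. These jumps contribute at most $C(1+G)$.

For the remaining jumps, $Q\ne0$ implies $d\le2r\theta_0$. As also $r>\eps$, they lie in shells $E_j$ with
\begin{equation}\label{shells}
r_j\ge2\Lambda\max\{d,\rho\}.
\end{equation}
Put $M_j=\Lambda[\mu\{z\cdot e>r_j/\Lambda\}+h(r_j)]$. By (A), $\mu(E_j\cap\{\theta\le t\})\le tM_j$ for $t\le1$. So the glancing jumps in $E_j$ have mass at most $2Kr_jM_j$. Integrating over the level sets of $\theta$, we also get
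\[
\int_{E_j\cap\{\theta>r_j\}}\theta^{-1}\,d\mu\le M_j\big(1+\log(1/r_j)\big).
\]
This logarithm is cancelled by the one in the definition of $Q$. Hence $\int_{E_j}Q\,d\mu\le Cr_jM_j$.

Now we sum over the $j$ satisfying \eqref{shells}. We have $\sum r_jh(r_j)\le2\|h\|_{L^1}$. For $|z|\le r_0$,
\[
\sum_jr_j1_{\{z\cdot e>r_j/\Lambda\}}\le2\Lambda\,(z\cdot e)\,1_{\{z\cdot e>2\max\{d,\rho\}\}}\le4\Lambda\,\kappa_0\,1_{|z|>\rho}.
\]
For $|z|>r_0$ the left side is at most $r_0$. Thus $\sum r_jM_j\le C(1+G)$.
\end{proof}

\begin{proof}[Proof under \textup{(B)}]
Fix $\beta$ with $(\alpha-1)^+<\beta<\alpha/2$. Let $\varphi$ be a smooth even probability density, nonincreasing on $[0,\infty)$ and supported in $[-\eps^2,\eps^2]$. We use the function $\zeta(d)$, where $\zeta=\varphi*|\cdot|^\beta$. The function $\zeta$ is smooth and even, so $\partial_\nn\zeta(d)=0$. Moreover
\[
|\zeta(t)-\zeta(t')|\le|t-t'|^\beta,\qquad0\le\zeta'(t)\le C(t+\eps^2)^{\beta-1}\quad\text{for }t\ge0.
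\]
We have $|t|^\beta=c\int(1-\cos t\xi)|\xi|^{-1-\beta}d\xi$. Since $0<\alpha-\beta<1$, the Fourier transform of $|\xi|^{\alpha-\beta-1}$ is a positive multiple of $|t|^{\beta-\alpha}$. Therefore, with positive constants,
\begin{equation}\label{frac}
\begin{aligned}
\int_0^\infty\frac{\zeta(t+s)+\zeta(t-s)-2\zeta(t)}{s^{1+\alpha}}\,ds&=c\int\hat\varphi(\xi)\cos(t\xi)\,|\xi|^{\alpha-\beta-1}d\xi\\
&=c'\big(\varphi*|\cdot|^{\beta-\alpha}\big)(t)\ge c'(|t|+\eps^2)^{\beta-\alpha}.
\end{aligned}
\end{equation}

Let $\tau=d+\eps^2$. In $\cL_\rho\zeta(d)$ the compensator vanishes by symmetry, and the jumps with $|z|>r_0$ contribute $O(1)$. For $|z|\le r_0$ we replace $\zeta(d(P(x,z)))$ by $\zeta(d+z\cdot Dd(x))$. By \eqref{dP} and the evenness of $\zeta$, the error is at most $Cr^2\tau^{\beta-1}$ for $r\le c\tau$, and at most $Cr^{2\beta}$ for all $r$. Its integral is at most $C\tau^{2\beta-\alpha}$.

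Next we extend the integral to the whole stable measure. Adding the jumps $|z|>r_0$ costs $O(1)$, because $\beta<\alpha$. Adding the jumps $|z|\le\rho$ costs at most $\|\zeta''\|_\infty m(\rho)$, which is at most $1$ if $\rho_\eps$ is small. The resulting integral is $\frac12\int|\omega\cdot Dd(x)|^\alpha dS$ times \eqref{frac} at $t=d$. It is nonnegative, and it is at least $c\tau^{\beta-\alpha}$ when $d\le d_0$.

The drift term is at least $-C\tau^{\beta-1}$, which is of lower order if $\alpha>1$. If $\alpha\le1$, then $b\cdot Dd\ge-Cd$, so the drift term is at least $-C$. Absorbing the lower order terms, we obtain
\begin{equation}\label{gainB}
\cL_\rho\zeta(d)\ge c\,\tau^{\beta-\alpha}-C.
\end{equation}
On the other hand, \eqref{Qb} gives $Q\le C\min\{1,r^2/d\}$. Since $\beta<\alpha/2$,
\[
\int_{|z|>\eps}Q\,d\mu\le C\min\{d^{-\alpha/2},\eps^{-\alpha}\}\le C\tau^{-\alpha/2}\le C\tau^{\beta-\alpha}.\qedhere
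\]
\end{proof}

\begin{proof}[Proof under \textup{(C)}]
By \eqref{Qb}, for $z\in E_j$ we have $Q\le q_j(d)$, where
\[
q_j(t)=1_{\{t\le8Kr_j^2\}}+\frac{8r_j^2}{t\log(1/(2r_j))}1_{\{8Kr_j^2<t\le2r_j\}},\qquad\int_0^\infty q_j\le Cr_j^2.
\]
By $(\mathrm H_\mu)$, $\sum r_j^2\bar\mu(r_j)<\infty$. So the finite sum $\sum_{2r_j>\eps}\bar\mu(r_j)q_j$ has a continuous majorant $q$ with $\int_0^\infty q\le C$. By construction, $\int_{|z|>\eps}Q\,d\mu\le q(d)$.

We use $\zeta(d)$, where $\zeta''(t)=q(|t|)$ and $\zeta(0)=\zeta'(0)=0$. The function $\zeta$ is even and convex, with $|\zeta'|\le C$. By \eqref{dP}, for $|z|\le r_0$,
\[
\zeta(d(P(x,z)))\ge\zeta(d+z\cdot Dd(x))-Cr^2\ge\zeta(d)+\zeta'(d)\,z\cdot Dd(x)-Cr^2.
\]
Hence $\cL_\rho\zeta(d)\ge\frac12q(d)|\sigma^TDd|^2-C$. By (C) there is $d_1>0$ such that $|\sigma^TDd|\ge1/(2\Lambda)$ where $d\le d_1$. Where $d>d_1$, we simply use $\int Q\,d\mu\le\bar\mu(d_1)$.
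\end{proof}

\section{The billiard is a mirror rule}\label{app:bill}

\begin{proof}[Proof of Proposition~\ref{prop:rules}]
(c) Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,3K/4]$ and to $1$ on $[K,\infty)$. With the notation of Lemma~\ref{lem:one}, put for $0<|z|\le r_0$
\[
y=x+z+2\chi(\theta/r)\,\ell\vartheta\,Dd(p),\qquad\tilde P(x,z)=y+d(y)^-Dd(y).
\]
Thus $\tilde P(x,z)$ is the point of $\domb$ nearest to $y$. Put also $\tilde P(x,0)=x$, and $\tilde P(x,z)=\tilde P(x,r_0z/|z|)$ for $|z|>r_0$.

This map is continuous, because $\ell\vartheta Dd(p)$ is continuous on $\{\theta>Kr/2\}$ by transversality. For a simple jump we have $\chi=1$ or $\ell=0$, which gives $(\mathrm H_P^1)$. For a glancing jump, both $\chi\ell\vartheta$ and $d(y)^-$ are $O(r^2)$, which gives $(\mathrm H_P^2)$.

(a) Use the billiard endpoint on regular pairs, and $\tilde P$ on the others. We must check $(\mathrm H_P^2)$ for a regular glancing jump. Parametrize the trajectory by $[0,1]$. At times $t_i$, its velocity receives increments $m_iDd(p_i)$ with $m_i>0$ and $|Dd(p_i)-Dd(x)|\le K_0r$. The endpoint is
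\[
x+z+\sum_i(1-t_i)m_iDd(p_i).
\]
Let $M=\sum m_i$ and $w=\sum m_iDd(p_i)$, so that $|w|\ge M/2$. The speed is conserved, that is, $|z+w|=|z|$. Therefore
\[
M^2/4\le|w|^2=-2z\cdot w\le2M(K+K_0)r^2.
\]
Thus $M\le16Kr^2$, whatever the number of reflections, and $(\mathrm H_P^2)$ follows.

(b) Under this contact condition, the generalized billiard trajectories of Melrose and Sj\"ostrand are determined by their initial data and depend continuously on them; see \cite{MS} and \cite[Section 24.3]{Ho}. Their endpoints define a continuous extension $P$ of the billiard map. Regular pairs have full measure \cite[Chapter 6]{CFS}, so they are dense. By (a) they satisfy \eqref{exp}, which is a closed condition. Hence \eqref{exp} holds for all $|z|\le r_0$. On glancing jumps $\kappa_0\le Kr^2$, so \eqref{exp} implies $(\mathrm H_P^2)$.
\end{proof}

\end{document}
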